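\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Non-Integrable Quasi-Exactly Solvable Models With a Magnetic Field
in Flat Space of Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group Hamiltonian act on holomorphic functions, its generators being
allowed to contain inhomogeneous terms. Then it extends to a Hermitian
Schr\"odinger operator with a magnetic field if and only if the weight in the
scalar product obeys one linear equation, and a Hermitian tensor in the metric
remains free. Solving this equation for the sextic oscillator, we obtain
quasi-exactly solvable models in Euclidean space of every dimension $d\ge2$.
They have smooth fields, a confining potential and any prescribed number of
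algebraic levels, the ground state among them. They commute with no
differential operator other than polynomials in the Hamiltonian. In the plane
the fields are analytic and are given by a single quadrature.
\end{abstract}

Few Schr\"odinger equations with an inhomogeneous magnetic field can be solved
even in part. Zaslavskii \cite{zasl}, extending \cite{shif,mor}, found a large
class of them: if group generators are Hermitian vector fields, a Hamiltonian
with quadratic and linear terms in them is a magnetic Schr\"odinger operator
with a real potential. These quasi-exactly solvable models (QESM) do not rely
on separation of variables, but they live on curved manifolds, and curvature
was regarded in \cite{zasl} as unavoidable for them. The flat-space solutions
known to us are of two types. Either a continuous symmetry or another integral
of motion reduces the problem to one dimension \cite{kp,radial,pup}, or no
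symmetry is needed but only one or two energies are accessible \cite{ac,nv}.
Without a magnetic field, Turbiner's conjecture that flat planar QESM separate
has counterexamples \cite{mil,iof}, but these have integrals of higher order.
Below we show that arbitrarily many algebraic levels can exist with neither
curvature nor any additional integral. We use the holomorphic wave functions of
Aharonov and Casher \cite{ac}, and we let the Hamiltonian act on them as a
nontrivial group Hamiltonian.

Our input is the sextic oscillator \cite{tur}. For real $b$ and an integer
$N\ge0$ put
\begin{equation}
h=-\partial^2+V(u),\qquad V=W'^2-W''-4Nu^2,\qquad W=\tfrac14u^4+\tfrac12bu^2 ,
\label{h}
\end{equation}
where $\partial=\partial/\partial u$. Let $E_0<E_1<\dots$ be its levels on the
real line and $\psi_n$ its eigenfunctions, which are entire. The operator
\[
T=e^{W}he^{-W}=-\partial^2+2(u^3+bu)\partial-4Nu^2
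\]
is quadratic in the $sl(2)$ generators in the variable $u^2$. It preserves the
even polynomials of degree at most $2N$, so $E_0,E_2,\dots,E_{2N}$ and their
eigenfunctions are found from a matrix of size $N+1$.

We shall prove the following. \emph{For any $d\ge2$, any $b$ and $N$, and any
integer $J>2N$, there are smooth real potentials $A,U$ on Euclidean
$\mathbb R^d$ such that
\begin{equation}
H=(-i\nabla-A)^2+U \label{H}
\end{equation}
has these properties.}
\begin{itemize}
\item[(a)] \emph{$U\to+\infty$ at infinity, and $H$ is essentially self-adjoint
with discrete spectrum.}
\item[(b)] \emph{Every $E_n$ is a level of $H$, with eigenfunction
$\sqrt K\,\psi_n(u)$. Here $u$ is a complex linear function of the coordinates,
and $K>0$ does not depend on $n$. The $J$ lowest levels of $H$, counted with
multiplicity, are $E_0,\dots,E_{J-1}$.}
\item[(c)] \emph{Every differential operator with smooth coefficients that
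commutes with $H$ is a polynomial in $H$.}
\end{itemize}
\emph{For $d=2$ the potentials are real analytic and the magnetic field is
positive.}

\medskip
We begin with the two-dimensional case. Put
\[
u=s+it=\alpha x_1+i\beta x_2,\qquad \beta>0,\qquad \alpha=\sqrt{1+\beta^2},
\]
so that $\Delta\psi(u)=\psi''(u)$ for holomorphic $\psi$. The symbols
$\nabla,\Delta,\partial_1,\partial_2$ refer to $x$, and the subscripts $s,t$
denote derivatives. Given a positive function $K=e^{-2\phi}$, define
\begin{equation}
A_1=-\frac\beta\alpha\partial_2\phi,\qquad
A_2=\frac\alpha\beta\partial_1\phi,\qquad
U=\re V(u)+|\nabla\phi|^2-\Delta\phi-|A|^2 . \label{AU}
\end{equation}
In terms of $s,t$ the field $B=\partial_1A_2-\partial_2A_1$ and the potential are
\begin{equation}
B=\frac{\alpha^3}{\beta}\phi_{ss}+\frac{\beta^3}{\alpha}\phi_{tt},\qquad
U=\re V+\frac{\beta^2}{\alpha^2}\phi_t^2-\frac{\alpha^2}{\beta^2}\phi_s^2
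-\Delta\phi . \label{BU}
\end{equation}
Conjugation of (\ref{H}) gives
\begin{equation}
e^{\phi}He^{-\phi}=-\Delta+2(\nabla\phi+iA)\cdot\nabla+\re V+iK^{-1}\dv(KA),
\label{conj}
\end{equation}
and $\dv(KA)=-\frac12K_{st}$. Hence, provided that
\begin{equation}
K_{st}+2K\im V=0, \label{K}
\end{equation}
we have
\begin{equation}
e^{\phi}He^{-\phi}=-\Delta+V(u)
+2(\alpha^2\phi_s-i\beta^2\phi_t)(\partial_s+i\partial_t). \label{main}
\end{equation}
On holomorphic functions the right-hand side is $h$. As in Bargmann's
construction \cite{bar}, hermiticity has become a differential equation for the
weight. This equation is hyperbolic, and the main task is to find a solution
that is positive on the whole plane and makes $U$ confining.

With $\partial=\frac12(\partial_s-i\partial_t)$, eq.~(\ref{K}) says that $hK$ is
real. For $K=|e^W|^2\rho$ this means that $T^t\rho$ is real, where
$T^t=-\partial^2-2W'\partial-2W''-4Nu^2$ is the transpose of $T$. Let $\rho$
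depend on
\[
X=\re u^2+b/2,\qquad Y=|u|^2 .
\]
Since $\partial X=u$ and $\partial Y=\bar u$, we get
$\im T^t\rho=-(\im u^2)\,\mathcal L\rho$, where
\begin{equation}
\mathcal L=\partial_X^2-\partial_Y^2+4X\partial_X+2Y\partial_Y+4N+6 . \label{L}
\end{equation}
This change of variables reflects the known relation between the sextic
oscillator and the $2{:}1$ anisotropic one \cite{kmp}. Introduce a parameter
$c$, a complex variable $r$, and the functions
\[
p=c+Yr-Xr^2,\qquad D=(r^2-1)^2+1,\qquad S=2p^2/D,\qquad \Gamma=D^{-1/2}e^{-S}.
\]
As a function of $D$ and $p$, $\Gamma$ obeys the heat equation
$8\Gamma_D=\Gamma_{pp}$. Therefore
\[
(\mathcal L-4N-6)\Gamma=(r^4-r^2)\Gamma_{pp}+2r(Y-2Xr)\Gamma_p
=2r\,\frac{d\Gamma}{dr},
\]
that is, $r^{2N+2}\mathcal L\Gamma=2\,d(r^{2N+3}\Gamma)/dr$. We take
\begin{equation}
\rho=\frac1i\int_\gamma\frac{r^{2N+2}}{\sqrt{(r^2-1)^2+1}}\,
\exp\left[-\frac{2(c+Yr-Xr^2)^2}{(r^2-1)^2+1}\right]dr , \label{rho}
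\end{equation}
where $\gamma$ is a steepest descent path from $\bar r_+$ to $r_+=\sqrt{1+i}$.

We now construct $\gamma$ for all parameters in the cone
\[
\mathcal C=\{(X,Y,c)\neq0:\ Y\ge0,\ c\ge0,\ |X|\le Y+c/4\}.
\]
For $c>2|b|$ this covers the whole $u$ plane. One has $S'=4pq/D^2$, where
\[
q=p'D-\tfrac12pD'=Y(2-r^4)-2Xr(2-r^2)-2cr(r^2-1).
\]
For $r>0$,
\[
(q/r)'\le-Y(3r^2-4r+2r^{-2})-3cr<0,
\]
because $3r^2-4r+2r^{-2}=2(r-1)^2+r^2+2r^{-2}-2>0$. Also $q$ is positive for
small $r>0$ and negative for large $r$. So $q$ has exactly one positive zero
$r_0$, and $q'(r_0)<0$. The polynomial $p$ is positive for small $r>0$ and has
at most one positive zero. At that zero $q=p'D<0$, so it lies beyond $r_0$. It
follows that $p(r_0)>0$, $S''(r_0)<0$ and
\begin{equation}
\Sigma:=S(r_0)=\max_{r>0}\frac{2\max(p,0)^2}{D}>S(0). \label{Sigma}
\end{equation}
The function $\Sigma$ is smooth, positive and homogeneous of degree two on
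$\mathcal C$. By (\ref{Sigma}) it is convex, and
\begin{equation}
\Sigma_X=-\sigma r_0^2,\qquad \Sigma_Y=\sigma r_0,\qquad
\sigma=4p(r_0)/D(r_0)>0 . \label{grad}
\end{equation}

Next we count the roots of $S(r)=\lambda$ in the open first quadrant for
$\Sigma<\lambda\le\infty$. Consider its boundary on the Riemann sphere. If
$Y>0$, there are no roots on the positive imaginary axis, where $D>0$ and $p$
is not real. The point $0$ is not a root by (\ref{Sigma}). Positive roots are
simple, since the only critical values on the positive axis are $\Sigma$ and
possibly $0$. A root at infinity is simple too, since $S=2X^2-4XY/r+\dots$.
Simple roots on the extended real axis stay on it when $\lambda$ varies. If
$Y=0$, the Cauchy--Schwarz inequality gives $S\le2(c-X)^2+2X^2$ for all real
$r^2$. Equality holds at $r^2=(c-2X)/(c-X)>0$, where $p>0$, so this bound is
$\Sigma$ and there are no boundary roots.

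In both cases no root enters or leaves the quadrant. At $\lambda=\infty$ it
contains one root, the pole $r_+$. This pole is simple, and it is not cancelled
because $\im[p(r_+)/r_+^2]<0$. Hence for each $\tau>0$ the equation
\[
S(r)=\Sigma\,(1+\tau^2)
\]
has exactly one root $r(\tau)$ in the quadrant, and it is simple. Put
$r(0)=r_0$ and $r(-\tau)=\overline{r(\tau)}$. This is the path $\gamma$. The
function $r(\tau)$ depends only on $\tau$ and on the direction $\mathbf n$ of
$(X,Y,c)$, which ranges over a compact set. It is analytic in both by the
implicit function theorem. At $\tau=0$ this follows from $S''(r_0)<0$, which
also gives $r'(0)/i>0$. For large $|\tau|$ it is analytic in $\tau^{-2}$. On
$\gamma$ we choose $D^{-1/2}=\sqrt{S/2}/p$.

Under a small change of parameters, the old and new paths both approach the end
points in sectors where $\re S\to+\infty$. By Cauchy's theorem the path may thus
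be kept fixed locally. So (\ref{rho}) is analytic in $X,Y$, it can be
differentiated under the integral sign, the end terms vanish, and
$\mathcal L\rho=0$.

The amplitude $a(\tau,\mathbf n)=-ir^{2N+2}D^{-1/2}\,dr/d\tau$ is bounded with
all its derivatives. It satisfies $a(-\tau,\mathbf n)=\overline{a(\tau,\mathbf n)}$
and $a(0,\mathbf n)>0$. In terms of it
\[
\rho=\Sigma^{-1/2}e^{-\Sigma}\int_{-\infty}^{\infty}
e^{-\tau^2}a(\tau\Sigma^{-1/2},\mathbf n)\,d\tau .
\]
The last integral is a smooth real function of $\Sigma^{-1/2}$ and $\mathbf n$,
and it is positive at $\Sigma^{-1/2}=0$. Moreover $\Sigma$ is comparable with
$(c+Y)^2$. Thus for large $c$ we have $\rho>0$ on the whole plane, and
\begin{equation}
2\phi=\Sigma-2\re W+\eta . \label{phi}
\end{equation}
Here $\eta=O(\ln(c+Y))$, and its derivatives of order $k\ge1$ in $X,Y$ are
$O((c+Y)^{-k})$, uniformly in large $c$.

Two consequences of (\ref{phi}) will be used. First, $X$ and $\re W$ are
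harmonic in $s,t$, while $Y_{ss}+Y_{tt}=4$. Convexity of $\Sigma$ then gives
\[
\phi_{ss}+\phi_{tt}\ge2\Sigma_Y-O((c+Y)^{-1}).
\]
By (\ref{grad}), $\Sigma_Y$ is comparable with $c+Y$. We fix $c$ so large that
$\phi_{ss}+\phi_{tt}$ exceeds a positive multiple of $1+|u|^2$. This fixes $K$
as a function of $u$, independently of $\beta$. Since $\phi_{ss}=O(1+|u|^2)$,
there is $\delta>0$ such that for all large $\beta$
\begin{equation}
2\Delta\phi=2\beta^2(\phi_{ss}+\phi_{tt})+2\phi_{ss}\ge\delta\beta^2,
\qquad B>0. \label{gap}
\end{equation}
Second, as $\lambda\to\infty$,
\begin{equation}
\lambda^{-4}\phi(\lambda u)\to\phi_0=\tfrac12\Sigma_0-\tfrac14\re u^4,
\qquad \Sigma_0=\Sigma(\re u^2,|u|^2,0). \label{phi0}
\end{equation}
The convergence holds with all derivatives, locally uniformly for $u\neq0$.

Let us check that the potential is confining. For the leading terms we set
$b=c=0$ and write $r$ for $r_0$. The equations $p=\sigma D/4$ and $q=0$ give
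\begin{equation}
X=\sigma\,\frac{2-r^4}{4r^2},\qquad Y=\sigma\,\frac{2-r^2}{2r}, \label{XY}
\end{equation}
and (\ref{grad}) gives $2\partial\phi_0=\sigma r(\bar u-ru)-u^3$. By (\ref{BU})
and (\ref{phi0}), $U=U_0+o(|u|^6)$ with $U_0$ homogeneous of degree six. As
$\beta\to\infty$, $U_0$ tends uniformly on $|u|=1$ to
\begin{align}
\re[u^6-(2\partial\phi_0)^2]
&=2\sigma r\,[XY-r(2X^2-Y^2)]-\sigma^2r^2[(1+r^2)X-2rY]\notag\\
&=\sigma^3>0 , \label{sigma3}
\end{align}
where the last step is the substitution of (\ref{XY}). So for large $\beta$ the
potential is comparable with $|x|^6$ at infinity. An operator (\ref{H}) with
smooth coefficients and $U$ bounded below is essentially self-adjoint on
$C_0^\infty$ \cite{ls}, and $U\to+\infty$ makes its spectrum discrete. This
proves (a). It also follows that every square integrable solution of
$H\Psi=E\Psi$ is an eigenfunction.

To prove (b), we first decide when $\sqrt K\psi(u)$ is normalizable for a
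nonzero solution of $h\psi=E\psi$. We use the standard asymptotics \cite{sib},
which we state up to terms $o(|u|^4)$. Every solution obeys
$\ln|\psi|\le\frac14|u|^4$. If $\psi$ decays along a real half-axis, then
$\ln|\psi|=-\frac14\re u^4$ in the closed sector of half-angle $\pi/4$ about it.
Otherwise $\ln|\psi|=\frac14\re u^4$ in a narrow sector about it. To the same
accuracy $\ln K=-\Sigma_0+\frac12\re u^4$.

For $\psi=\psi_n$ we obtain $\ln(K|\psi|^2)=-\Sigma_0$ in the region
$\re u^2\ge0$. In the region $\re u^2\le0$, taking $r=1$ in (\ref{Sigma}) gives
$\Sigma_0\ge2|u|^4$, so $\ln(K|\psi|^2)\le-|u|^4$. Thus all the functions
$\sqrt K\psi_n$ are eigenfunctions of $H$. On the real axis, (\ref{Sigma}) and
$D\ge1$ give $\Sigma_0\le|u|^4/8$. Hence a solution that fails to decay along
one of the half-axes is not normalizable.

It remains to exclude other low levels. We use a first-order intertwining
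relation, as in the factorization method \cite{nv}. Let
$Q=e^{-\phi}(\partial_s+i\partial_t)e^{\phi}$. Since $\partial_s+i\partial_t$
commutes with $-\Delta+V(u)$, eq.~(\ref{main}) gives
\begin{equation}
QH=(H+2\Delta\phi+2i\phi_{st})\,Q . \label{QH}
\end{equation}
Let $\Psi$ be an eigenfunction with energy $E$, and put $\Phi=Q\Psi$. Both
$(\nabla-iA)\Psi$ and $|x|^3\Psi$ are square integrable, while $A$ and
$\nabla\phi$ are $O(1+|x|^3)$. So $\Phi\in L^2$. For a real $g\in C_0^\infty$,
\[
\re(g^2\Phi,H\Phi)=(g\Phi,Hg\Phi)-\|\Phi\nabla g\|^2 .
\]
Let $E_{\min}$ be the lowest level of $H$. Then (\ref{gap}) and (\ref{QH}) yield
\[
(E_{\min}+\delta\beta^2-E)\,\|g\Phi\|^2\le\|\Phi\nabla g\|^2 .
\]
Letting $g\to1$ with $\sup|\nabla g|\to0$, we find $\Phi=0$ whenever
$E<E_{\min}+\delta\beta^2$. In that case $e^\phi\Psi$ is holomorphic, and so it
is a multiple of some $\psi_n$. Hence $E_{\min}=E_0$, and the spectra of $H$ and
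$h$ below $E_0+\delta\beta^2$ coincide, multiplicities included. For large
$\beta$ this proves (b).

\medskip
We pass to the integrals of motion. Let an operator of order $m$ commute with
$H$, for the moment in any dimension. Write its Weyl symbol as
$\kappa+\kappa'+\dots$, where the terms are homogeneous of degrees
$m,m-1,\dots$ in the kinetic momentum $v$. The quantum corrections to the
Poisson bracket have degree at most $m-1$. The terms of degrees $m+1$ and $m$ in
the commutator therefore give
\begin{equation}
v\cdot\nabla\kappa=0,\qquad
v\cdot\nabla\kappa'+F_{kl}v_l\frac{\partial\kappa}{\partial v_k}=0,
\qquad F_{kl}=\partial_kA_l-\partial_lA_k . \label{kill}
\end{equation}
Thus $\kappa$ is a Killing tensor. In flat space it is a polynomial in the
linear and angular momenta \cite{tho}. Call $\kappa$ trivial if it is a constant
multiple of $|v|^m$. It suffices to prove that (\ref{kill}) forces $\kappa$ to be
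trivial. Indeed, $m$ is then even, and we can subtract a multiple of $H^{m/2}$
and use induction on the order.

In the plane we eliminate $\kappa'$ by the Saint-Venant compatibility operator
\cite{sha},
\[
\Big\langle\sum f_{kl}(x)v_1^kv_2^l\Big\rangle
=\sum(-\partial_2)^k\partial_1^{\,l}f_{kl},
\]
which annihilates $v\cdot\nabla\kappa'$. With
$R=v_1\partial/\partial v_2-v_2\partial/\partial v_1$, eq.~(\ref{kill}) gives
$\langle BR\kappa\rangle=0$. Let $L=x_1v_2-x_2v_1$, and let $L^jP(v)\neq0$ be
the term of $\kappa$ with the highest power of $L$. Rescaling $x$ and using
(\ref{phi0}), we get
\[
\big\langle B_0\,[\,jL^{j-1}(x\cdot v)P+L^jRP\,]\big\rangle=0\qquad(x\ne0).
\]
Here $B_0$ is the field (\ref{BU}) computed from $\phi_0$, and it is homogeneous
of degree two. By Euler's identity, $\langle Lf\rangle=(k+2)\langle f\rangle$
if $f$ is homogeneous of degree $k$ in $x$. For $j\ge1$, removing the powers of
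$L$ thus produces the factors $(j+3)!/4!$ and $(j+3)!/3!$ in the two terms. The
factor $x\cdot v$ turns into $-\partial_\theta$, where
$\partial_\theta=x_1\partial_2-x_2\partial_1$. With
$\tilde P(v)=P(-v_2,v_1)$ we obtain, for every $j\ge0$,
\begin{equation}
j\,\tilde P(\nabla)\,\partial_\theta B_0-4\,(R\tilde P)(\nabla)B_0=0 .
\label{obst}
\end{equation}

We test (\ref{obst}) at a complex singularity of $B_0$. (Complex singularities
were used to exclude polynomial integrals of magnetic billiards in \cite{bm}.)
Write $\Sigma_0=Y^2f(\zeta)$ with $\zeta=X/Y=(s^2-t^2)/(s^2+t^2)$. By (\ref{XY})
and $\Sigma=\sigma^2D/8$, both $\zeta$ and $f$ are rational in $r$. With $w=r^2$,
eq.~(\ref{grad}) gives
\[
\zeta=\frac{w^2-2}{2r(w-2)},\qquad
\frac{d\zeta}{dr}=\frac{w^3-6w^2+6w-4}{2w(w-2)^2},
\]
\[
f'(\zeta)=\frac{2r^3}{w-2},\qquad
f''(\zeta)=\frac{4w^2(w-6)}{w^3-6w^2+6w-4}.
\]
The cubic has a simple root $w_*\in(4,5)$. At $r=\sqrt{w_*}$ we have
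$\zeta=\zeta_*>(w_*+2)/(2\sqrt{w_*})>1$. Continue $f$ analytically along a
generic path in the $r$ plane to this point. There $f$ is a power series in
$(\zeta-\zeta_*)^{1/2}$, $f'$ is bounded, and $f''$ begins with a nonzero
multiple of $(\zeta-\zeta_*)^{-1/2}$.

The value $\zeta_*$ is reached on a complex line $t=i\mu s$, where
$\mu^2=(\zeta_*-1)/(\zeta_*+1)\in(0,1)$. On this line $\zeta_t\ne0$ and
$\zeta_s^2=-\mu^2\zeta_t^2$. The leading singular term of $B_0$ is therefore
\[
\tfrac12Y^2\zeta_t^2\,(\beta^3/\alpha-\mu^2\alpha^3/\beta)\,f''(\zeta).
\]
Take $\beta$ so large that $|\mu|\alpha^2<\beta^2$. Then this term does not
vanish, and $x_1^2+x_2^2\neq0$ on the line away from the origin. A complex
rotation, which preserves the form of (\ref{obst}), brings the line to $x_2=0$.
Near it, up to a nonzero constant factor,
\[
B_0=x_1^{5/2}x_2^{-1/2}+\sum_{k\ge0}g_k\,x_1^{2-k/2}x_2^{k/2}.
\]
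Let $v_1^\nu v_2^{l}$ be the monomial of $\tilde P$ with the highest power of
$v_2$, normalized to have coefficient one. The only term of $R\tilde P$ of degree
greater than $l$ in $v_2$ is $-\nu v_1^{\nu-1}v_2^{l+1}$. So the terms of order
$x_2^{-l-3/2}$ in (\ref{obst}) add up to
\[
\big(j+\tfrac87\nu\big)\,\big(\partial_1^\nu x_1^{7/2}\big)\,
\big(\partial_2^{\,l+1}x_2^{-1/2}\big).
\]
Neither derivative vanishes, and $j,\nu\ge0$. Hence $j=0$, and (\ref{obst})
becomes $(R\tilde P)(\nabla)B_0=0$. Looking again at the highest power of
$\partial_2$, we see that no nonzero homogeneous operator with constant
coefficients annihilates $B_0$. Thus $R\tilde P=0$, and $\kappa=P$ is trivial.

This proves (c) in the plane. Thus for large $c$, and then large $\beta$, the
potentials (\ref{AU}) with $K=|e^W|^2\rho$ and $\rho$ from (\ref{rho}) have all
the properties stated for $d=2$.

\medskip
Now we take up the many-dimensional case. Let $d\ge3$ and
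$y=(x_3,\dots,x_d)$. Replace the planar weight by
\begin{equation}
K_\chi=K(u)\,e^{-\omega|y|^2}+\partial_3\chi=e^{-2\phi}, \label{Kchi}
\end{equation}
where $\chi$ is any smooth real function with
$|\partial_3\chi|\le\frac12Ke^{-\omega|y|^2}$. Put
\[
A_3=K_\chi^{-1}\big(\tfrac12\chi_{st}+\chi\im V\big),\qquad A_4=\dots=A_d=0,
\]
and define $A_1,A_2,U$ by (\ref{AU}), with $\nabla$, $\Delta$ and $|A|$ now
$d$-dimensional. From (\ref{K}) we find $\dv(K_\chi A)=K_\chi\im V$. The new
derivatives in (\ref{conj}) annihilate functions of $u$. So the square
integrable functions $\sqrt{K_\chi}\,\psi_n(u)$ solve $H\Psi=E_n\Psi$ for every
such $\chi$.

For $\chi=0$, $H$ is the sum of the planar operator and
$-\Delta_y+\omega^2|y|^2-(d-2)\omega$. Choose $\beta$ and $\omega$ so large that
its first $J+1$ levels are $E_0,\dots,E_J$. We admit only those $\chi$ that
change $A$ and $U$ by at most $\epsilon$ in the supremum norm, so (a) persists.
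For small $\epsilon$ the minimax principle leaves exactly $J$ levels below
$(E_{J-1}+E_J)/2$. These must be $E_0,\dots,E_{J-1}$, so (b) persists too.

We use the freedom in $\chi$ to obtain (c). For an orthonormal pair $e,e'$, let
$\langle\cdot\rangle_{ee'}$ be the Saint-Venant operator in the planes parallel
to $e,e'$. It replaces $v$ by $e'(e\cdot\nabla)-e(e'\cdot\nabla)$, with the
derivatives placed on the left. Eq.~(\ref{kill}) implies
\begin{equation}
\big\langle F_{kl}v_l\,\partial\kappa/\partial v_k\big\rangle_{ee'}=0
\quad\text{for all }e,e'. \label{sv}
\end{equation}
This condition is local, and it is linear in $\kappa$. We claim that for any
nontrivial Killing tensor $\kappa$ and any ball $O$, some arbitrarily small
$\chi\in C_0^\infty(O)$ violates (\ref{sv}) in $O$.

Suppose not. Then the linearization of (\ref{sv}) at $\chi=0$ vanishes on all
real, and hence on all complex, $\chi\in C_0^\infty(O)$. For
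$\chi=\chi_0\exp(i\lambda\,e\cdot x)$ and $\lambda\to\infty$, the linearized
vector potential is
\[
-\frac{\lambda^2\chi\,e^{\omega|y|^2}}{2\alpha\beta K}\,\ell(e)+O(\lambda),
\qquad \ell(e)=(\beta^2e_2e_3,\,-\alpha^2e_1e_3,\,e_1e_2,\,0,\dots,0).
\]
The highest power of $\lambda$ in (\ref{sv}) then gives
\[
(\ell(e)\cdot e')\;e\cdot\frac{\partial\kappa}{\partial v}(x,e')=0,
\qquad x\in O .
\]
The vector $\ell(e)$ is orthogonal to $e$, and it is nonzero for generic $e$. So
the first factor is nonzero for a dense set of pairs, and $\kappa(x,\cdot)$ is
constant on the unit sphere. By the Killing equation this constant does not
depend on $x\in O$. Since $\kappa$ is a polynomial, it is trivial. This
contradiction proves the claim.

Take disjoint unit balls $O_1,O_2,\dots$ going to infinity, and choose $\chi$ in
them one after another. At step $i$, take a nontrivial Killing tensor of least
degree that satisfies (\ref{sv}) in $O_1,\dots,O_{i-1}$. Choose $\chi$ in $O_i$,
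within the bounds imposed above, so that this tensor violates (\ref{sv}) there.
If there is no such tensor, put $\chi=0$ in $O_i$. Outside the balls put
$\chi=0$. The Killing tensors of a given degree form a finite-dimensional space,
and each step spent on that degree lowers the dimension of the surviving
subspace. So every degree is dealt with after finitely many steps. For the
resulting $\chi$ only trivial tensors satisfy (\ref{sv}). This completes the
proof of (a)--(c) for all $d\ge2$.

\medskip
The reduction to one linear equation is not special to the sextic oscillator.
Let $T$ be any second-order operator with holomorphic coefficients in
$u_1,\dots,u_n$, for instance a group Hamiltonian whose generators have
inhomogeneous terms. Let $\rho>0$ be a smooth weight, let $\dagger$ denote the
formal adjoint in $L^2(\rho)$, and put $\bar\partial_j=\partial/\partial\bar u_j$.
Every second-order operator $\hat H$ can be written uniquely as
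\[
\hat H=\sum_{|\mu|+|\nu|\le2}(\bar\partial^\dagger)^\mu\,h_{\mu\nu}\,
\bar\partial^\nu ,
\]
with multi-indices $\mu,\nu$ and functions $h_{\mu\nu}$. It is Hermitian exactly
when $h_{\mu\nu}=\overline{h_{\nu\mu}}$. It agrees with $T$ on local holomorphic
functions exactly when the terms with $\nu=0$ add up to $T$. In that case
$h_{00}=\overline{T^\dagger1}=\rho^{-1}T^t\rho$. Thus \emph{$T$ extends to a
second-order operator that is Hermitian in $L^2(\rho)$ if and only if
$\im T^t\rho=0$, and all such extensions are
\begin{equation}
\hat H=T+T^\dagger-\rho^{-1}(T^t\rho)
+\sum_{j,k}\bar\partial_j^\dagger\Lambda_{jk}\bar\partial_k , \label{gen}
\end{equation}
where $\Lambda$ is an arbitrary Hermitian matrix function.} For sufficiently
positive $\Lambda$ the principal symbol defines a Riemannian metric. Being
Hermitian, $\hat H$ is then gauge equivalent to a magnetic Schr\"odinger operator
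in this metric with a real potential. The gradient condition of
\cite{zasl,shif} imposes no further restriction. The planar model corresponds to
$\Lambda=2(\alpha^2+\beta^2)$.

Consider two examples of higher rank. By the Borel--Weil theorem, any
irreducible representation of a compact connected semisimple group is realized
in holomorphic sections of a line bundle over a flag manifold. The generators
$L^a$ are Hermitian on all smooth sections with respect to the invariant weight.
Hence $C_{ab}L^aL^b+C_aL^a$, with any real $C_{ab}=C_{ba}$ and $C_a$, is a
Hermitian extension of its holomorphic part, and the criterion holds
automatically. Formula (\ref{gen}) then gives QESM that depend on arbitrary
functions and need no positivity of $C_{ab}$. This includes $SU(n)$, which was
singled out in \cite{zasl} as a difficult case.

The second example is flat. Put $z=\sum u_j^2$ and
\[
T=-\sum_j\frac{\partial^2}{\partial u_j^2}
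+2(z+b)\sum_ju_j\frac{\partial}{\partial u_j}-4Nz .
\]
This operator preserves the $sl(n+1)$ module of polynomials of degree at most
$N$ in the $u_j^2$. Let $X=\re z+b/2$ and $Y=\sum|u_j|^2$. Then
$\im T^t\rho=-(\im z)\mathcal L\rho$, with $4N+6$ in (\ref{L}) replaced by
$4N+2n+4$. So (\ref{rho}) with the power $r^{2N+n+1}$ is a solution, and it is
positive for large $c$. Take $W=z^2/4+bz/2$, let $V$ be the potential of
$e^{-W}Te^{W}$, and define $A$ by (\ref{AU}) in each plane
$u_j=\alpha x_{2j-1}+i\beta x_{2j}$, with $U$ as in (\ref{AU}). Since
$|z|\ge|\re z|$, the expression (\ref{sigma3}) is replaced by
\[
\sigma^3-2\sigma w\,(Y^2-|z|^2)\ \ge\ \sigma^3-2\sigma w\,(Y^2-X^2)
=\sigma^3\,\frac{w^2(w-2)^2+8w^2-8w+4}{8w}>0 .
\]
For large $\beta$ we obtain a confining analytic QESM in $\mathbb R^{2n}$ with
$\binom{N+n}{n}$ algebraic states. They are normalizable because $\rho$ decays
faster than any power. For $n\ge2$ this model has $SO(n)$ symmetry, so (c) does
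not apply to it.

Let us note the scope of the result. The operators (\ref{H}) are quasi-exactly
solvable in the sense that they have an explicit finite-dimensional invariant
subspace. They act as group Hamiltonians on the holomorphic sector, while the
terms with $\bar\partial$ in (\ref{gen}) need not be built from the generators.
It is this freedom that allows a flat metric. We have shown that suitable $c$
and $\beta$ exist, but we have not computed thresholds for them, and for $d\ge3$
the non-integrable fields are obtained only in the smooth class. Property (c)
excludes in particular the first- and second-order integrals that accompany
separation of variables. Thus a charged particle in ordinary Euclidean space can
have arbitrarily many algebraic bound states without any differential integral
of motion besides its energy.

\end{document}
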